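\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}{Problem}

\def\BB{\mathcal{B}}\def\PP{\mathcal{P}}\def\QQ{\mathcal{Q}}
\def\Ab{\mathbf{A}}\def\Ebb{\mathbb{E}}\def\Fbb{\mathbb{F}}
\def\one{\mathbf{1}}\def\eps{\varepsilon}
\def\tp{t_{\rm part}}\def\ct{\triangleright}

\title{Homomorphism measures of non-bipartite graphs\\ in Markov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Kunszenti-Kov\'acs, Lov\'asz and Szegedy constructed homomorphism measures of
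triangle-free graphs in Markov spaces. For bipartite graphs they proved, under
a smoothness hypothesis, that these measures are finite and are the limits of
their discretizations. We prove this for all triangle-free graphs, with the
same hypothesis imposed edge by edge. We show that no hypothesis of this kind
suffices for any graph containing a triangle. For Markov spaces with a positive
semidefinite adjacency operator we remove the restriction on triangles: a
single complete graph controls all graphs of a given maximum degree.
\end{abstract}

\section{Introduction}

Every finite graph has a density in a bounded graphon, and this density can be
computed from finer and finer stepfunction approximations \cite{Lov}. For limits
of sparser graph sequences, both facts become problems. In the $L^p$-graphons
of Borgs, Chayes, Cohn and Zhao \cite{BCCZ}, finite density is guaranteed for
graphs with degrees at most $p$. When the edge measure is singular, even the
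integral that should define the density is missing.

Kunszenti-Kov\'acs, Lov\'asz and Szegedy studied this problem first for the
orthogonality graph of the sphere \cite{KLS0}, and then for general Markov
spaces \cite{KLS}. They represent the homomorphisms of a graph $G$ by a measure
$\eta^G$ subject to a few axioms. Their main theorem \cite[Theorem 1.2]{KLS}
constructs $\eta^G$ for a triangle-free graph, provided this can be done for its
complete bipartite subgraphs. The measure may be infinite, and the theorem does
not relate it to the discretizations of the space. They prove finiteness and
convergence for bipartite graphs \cite[Theorem 1.4]{KLS}, and treat cycles by a
spectral method \cite[Theorem 1.5]{KLS}. This leaves three questions.

\medskip
(i) {\it Do finiteness and convergence extend to all triangle-free graphs?}

\smallskip
(ii) {\it Can triangles be allowed?}

\smallskip
(iii) {\it Which approximations of the space lead to the same measures?}
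\medskip

We recall the notions of \cite{KLS} needed to state our answers. A {\it Markov
space} is a standard Borel space $(J,\BB)$ with a symmetric probability measure
$\eta$ on $J^2$. Its marginal is denoted by $\pi$. The {\it adjacency operator}
$\Ab$ on $L^2(\pi)$ is defined by $\langle f,\Ab g\rangle=\int f(x)g(y)\,d\eta$.
We call the space {\it positive} if $\Ab$ is positive semidefinite. Take $a$
independent steps of the associated Markov chain from a common $\pi$-random
point. The space is {\it $a$-loose} if the joint law of the endpoints has a
density with respect to $\pi^a$, and {\it $(a,b)$-loose} if this density is in
$L^b$.

Let $G=(V,E)$ be a finite simple graph. Consider sigma-finite measures $\mu_T$
on $J^T$ for $T\subseteq V$, where $\mu_\emptyset$ is the unit mass. The family
is {\it normalized} if nodes get $\pi$ and edges get $\eta$. It is {\it
decreasing} if for $S\subseteq T$ the marginal of $\mu_T$ on $J^S$ is absolutely
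continuous with respect to $\mu_S$. Then $\mu_T$ has a disintegration
$(\nu_{S,T,x}:x\in J^S)$ with respect to $\mu_S$. The family is {\it Markovian}
if
\[
\nu_{S,T\cup T',x}=\nu_{S,T,x}\times\nu_{S,T',x}\qquad\text{for $\mu_S$-almost all }x,
\]
whenever $S=T\cap T'$ and no edge joins $T\setminus S$ to $T'\setminus S$. If a
family with these three properties exists, then $G$ is {\it well-measured}, and
we write $\eta^G=\mu_V$ and $t(G,\eta)=\eta^G(J^V)$.

For a finite Borel partition $\PP$ of $J$ into classes of positive measure, let
$W_\PP$ be the stepfunction equal to $\eta(P\times Q)/(\pi(P)\pi(Q))$ on
$P\times Q$. Let $\eta_\PP^G$ be the measure with density
$\prod_{uv\in E}W_\PP(x_u,x_v)$ with respect to $\pi^V$. Denote its total mass
by $t(G,W_\PP)$, and put
\[
\tp(G,\eta)=\sup_\PP t(G,W_\PP).
\]
A refining sequence $(\PP_n)$ of such partitions is {\it exhausting} if it
generates $\BB$ up to $\pi$-null sets. The measure $\eta^G$ is {\it partition
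approximable} if $\eta_{\PP_n}^G\to\eta^G$ on all boxes $\prod_v B_v$
$(B_v\in\BB)$, for every exhausting sequence.

Our first result answers question (i) (see Section \ref{SEC:TF}).

\begin{theorem}\label{THM:TF}
Let $G$ be a triangle-free graph, and suppose that $\eta$ is $(\deg u,\deg
v)$-loose for every ordered pair $(u,v)$ of adjacent nodes. Then $G$ is
well-measured, $\eta^G$ is partition approximable, and
\[
t(G,\eta)\le\prod_{uv\in E}\tp(K_{\deg u,\deg v},\eta)^{1/(\deg u\,\deg v)}<\infty .
\]
\end{theorem}

Since $(a,b)$-looseness is monotone, and symmetric for $a,b\ge2$, this extends
\cite[Theorem 1.4]{KLS} without asking for any more smoothness. If $K_{a,b}$ is
well-measured with finite density, then $\eta$ is $(a,b)$-loose. So
$(k,k)$-looseness is necessary and sufficient for the conclusion to hold for all
triangle-free graphs with degrees at most $k$.

For graphs with triangles the axioms alone say little. They remain valid if each
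$\mu_T$ is multiplied by $c^{\triangle(T)}$, where $c\ge0$ and $\triangle(T)$ is
the number of triangles in $G[T]$. Question (ii) therefore asks for a family
that satisfies the axioms and is also the limit of the discretizations. We
obtain one in positive spaces (see Section \ref{SEC:POS}).

\begin{theorem}\label{THM:POS}
Let $k\ge2$, and let $\eta$ be positive with $\tp(K_{k+1},\eta)<\infty$. Let $G$
be any graph with degrees at most $k$. Then there is a finite measure $\eta^G$
such that $\eta_{\PP_n}^G\to\eta^G$ on boxes for every exhausting sequence, and
\[
\eta^G(J^V)\le\prod_{v\in V}\tp(K_{\deg v+1},\eta)^{1/(\deg v+1)}.
\]
If no component of $G$ is $K_{k+1}$, then the family $(\eta^{G[T]}:T\subseteq
V)$ is normalized, decreasing and Markovian.
\end{theorem}

Thus in a positive space, {\it every} graph is well-measured by a finite,
partition approximable measure if and only if $\tp(K_r,\eta)<\infty$ for all
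$r$. (Necessity follows from \eqref{EQ:LSC} below.) Corollary \ref{COR:DOM}
extends the construction to spaces dominated by a positive one. We do not know
whether the exception in the last sentence of the theorem is needed.

The proofs also answer question (iii): it is enough to check an approximation on
one graph.

\begin{theorem}\label{THM:COUNT}
Let $k\ge2$, and let $W_n$ be bounded graphons on $(J,\pi)$ with
$W_n\cdot\pi^2\to\eta$ on boxes. Let $G$ have degrees at most $k$. Assume one of
the following:

{\rm(a)} $G$ is triangle-free, and $t(K_{k,k},W_n)\to\tp(K_{k,k},\eta)<\infty$;

{\rm(b)} $\eta$ and all $W_n$ are positive, and
$t(K_{k+1},W_n)\to\tp(K_{k+1},\eta)<\infty$.

\noindent Then the homomorphism measures of $G$ in $W_n$ converge to $\eta^G$ on
boxes.
\end{theorem}

One would like to have Theorem \ref{THM:TF} for all graphs, or under plain
looseness. Both statements are false (see Section \ref{SEC:EX}).

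\begin{theorem}\label{THM:SHARP}
{\rm(a)} There is a Markov space that is $(a,b)$-loose for all $a,b$, and an
exhausting sequence, such that $t(G,W_{\PP_n})$ has lower limit $0$ and upper
limit $\infty$ for every graph $G$ containing a triangle.

{\rm(b)} For every $k\ge2$ there is a positive Markov space in which $K_{k,k-1}$
and $K_k$ have finite density, but every $k$-regular graph has infinite density.

{\rm(c)} There is a Markov space, $k$-loose for all $k$, in which $\eta^{C_5}$
is finite but not partition approximable.

{\rm(d)} There is a Markov space, $k$-loose for all $k$, in which $C_4$ is not
well-measured.
\end{theorem}

By (a), the triangle-free graphs are exactly those for which some amount of
$(a,b)$-looseness forces partition approximability. Part (c) gives negative
answers to Problems 6 and 7 of \cite{KLS}, and the examples for (a) and (c)
answer Problem 16 there. By (d), the hypothesis of \cite[Theorem 1.2]{KLS}
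cannot be replaced by looseness of any order.

We rely on two inequalities of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}. They
show at once that the numbers $t(G,W_\PP)$ are bounded, and they give the
displayed bounds. What has to be proved is convergence and the Markov property.
For this we apply the inequalities after fixing the images of some nodes, and
deduce that no mass escapes to small sets.

In the quasirandom case $\eta=\pi^2$, Bollob\'as and Riordan \cite[Theorem
3.20]{BR} proved a counting result for triangle-free graphs, assuming a correct
count of $4$-cycles and bounded counts of the other graphs. Sah, Sawhney, Tidor
and Zhao \cite{SSTZ} used tensor powers to show that it fails for triangles.
Theorem \ref{THM:SHARP}(a) adapts their idea.

\section{Preliminaries}

\subsection{Notation}

We write $T+v$ and $T-v$ for adding and deleting a node, $N(v)$ for the set of
neighbors of $v$, and $x_S$ for the restriction of $x\in J^T$ to $S$. Outside
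Section \ref{SEC:EX}, a {\it graphon} is a bounded, symmetric, nonnegative Borel
function on $J^2$. We identify it with its integral operator, and call it {\it
positive} if this operator is positive semidefinite. We put
$W^G(x)=\prod_{uv\in E}W(x_u,x_v)$. The homomorphism measure of $G$ in $W$ is
$W^G\cdot\pi^V$, and $t(G,W)$ is its total mass.

If $\Ebb_\PP$ denotes conditional expectation, then
$W_\PP=\Ebb_\PP\Ab\Ebb_\PP$. Hence $W_\PP$ is positive when $\eta$ is, and
$W_{\PP_n}\cdot\pi^2\to\eta$ on boxes along every exhausting sequence.

For a measure $\mu$ and a measurable family $\kappa=(\kappa_x)$ of measures,
$\mu[\kappa]$ is the measure $d\mu(x)\,d\kappa_x(y)$. We require that $\int
h(x,y)\,d\kappa_x(y)<\infty$ for some measurable $h>0$ and all $x$. For
disintegrations of sigma-finite measures this can be arranged by a change on a
null set. It keeps all our measures sigma-finite and justifies the use of
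Fubini's theorem.

\subsection{Markov property}

\begin{lemma}\label{LEM:LOCAL}
A family $(\mu_T)$ is decreasing and Markovian if and only if there are
measurable families $\kappa_{v,S}$ of measures on $J$, indexed by $J^S$ $(v\in
V,\ S\subseteq N(v))$, such that
\begin{equation}\label{EQ:LOCAL}
\mu_T=\mu_{T-v}[\kappa_{v,N(v)\cap T}]\qquad(v\in T\subseteq V).
\end{equation}
\end{lemma}

\begin{proof}
For necessity, let $\kappa_{v,S}$ be the disintegration of $\mu_{S+v}$ with
respect to $\mu_S$, and apply \cite[Lemma 2.4]{KLS} to $T-v$ and $(N(v)\cap
T)+v$. Conversely, \eqref{EQ:LOCAL} implies the decreasing property, and
$\nu_{S,T,x}$ is obtained by composing the families $\kappa$ along any ordering
of $T\setminus S$. Suppose that $S=T\cap T'$ and no edge joins $T\setminus S$ to
$T'\setminus S$. List $T\setminus S$ first. The families used for $T'\setminus
S$ do not involve the coordinates in $T\setminus S$, so $\nu_{S,T\cup T',x}$ is
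the required product.
\end{proof}

This already gives a form of \cite[Theorem 1.2]{KLS} for arbitrary graphs. Call
$T\subseteq V$ a {\it join} if $|T|\le1$ or the complement of $G[T]$ is
disconnected.

\begin{prop}
Suppose that measures $\mu_S$ are given for all subsets $S$ of joins, and that
they form a normalized, decreasing and Markovian family on each join. Then they
extend uniquely to such a family on $G$.
\end{prop}

\begin{proof}
For $S\subseteq N(v)$ the set $S+v$ is a join, so $\kappa_{v,S}$ is determined,
and \eqref{EQ:LOCAL} holds within joins. Let $T$ be contained in no join, and
suppose that its proper subsets have been treated. Each $v\in T$ prescribes a
value of $\mu_T$ by \eqref{EQ:LOCAL}. For nonadjacent $u$ and $v$, both values
equal $\mu_{T-u-v}[\kappa_{u,N(u)\cap T}\times\kappa_{v,N(v)\cap T}]$. The
complement of $G[T]$ is connected, so all the values agree.
\end{proof}

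The use of the complement comes from \cite{KLS}. In a triangle-free graph the
joins induce complete bipartite graphs, and we recover the theorem cited. In
general the proposition does not tell us which measures to put on the joins. We
will obtain all the measures at once, as limits.

\subsection{Subgraph densities: known bounds}

By \cite[Theorem 6.10]{KLS}, for $a,b\ge2$,
\begin{equation}\label{EQ:LOOSE}
\eta\text{ is $(a,b)$-loose}\quad\Longleftrightarrow\quad\tp(K_{a,b},\eta)<\infty.
\end{equation}
Also $\tp(K_{1,b},\eta)=1$, since all degrees in $W_\PP$ equal $1$.

Let $F$ be a graph with degrees $d(v)$, let $W$ be a graphon, and let
$\lambda_v$ $(v\in V(F))$ be measures with bounded densities with respect to
$\pi$. Put
\[
b_{uv}=\int\prod_{i=1}^{d(v)}\prod_{j=1}^{d(u)}W(y_i,z_j)\,
d\lambda_u^{d(v)}(y)\,d\lambda_v^{d(u)}(z),\qquad
h_r(\lambda)=\int W^{K_r}\,d\lambda^r .
\]

\begin{theorem}[{\cite[Theorems 1.12 and 5.1]{SSSZ}}]
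If $F$ is triangle-free, then
\begin{equation}\label{EQ:BIP}
\int W^F\prod_v d\lambda_v\le\prod_{v:\,d(v)=0}\lambda_v(J)
\prod_{uv\in E(F)}b_{uv}^{1/(d(u)d(v))}.
\end{equation}
If $W$ is positive, then for every $F$,
\begin{equation}\label{EQ:CLIQUE}
\int W^F\prod_v d\lambda_v\le\prod_v h_{d(v)+1}(\lambda_v)^{1/(d(v)+1)}.
\end{equation}
\end{theorem}

In \cite{SSSZ} positive semidefiniteness is understood pointwise. The version
above follows by stepfunction approximation.

\section{Approximation by graphons}\label{SEC:APPROX}

In Sections \ref{SEC:APPROX}--\ref{SEC:POS}, $(W_n)$ is a sequence of graphons
with $W_n\cdot\pi^2\to\eta$ on boxes. For a graph $G=(V,E)$, sets $S,T\subseteq
V$ and $B\in\BB$, put
\[
\mu_n^T=W_n^{G[T]}\cdot\pi^T,\qquad
s_n^B(x)=\int_B\prod_{u\in S}W_n(x_u,y)\,d\pi(y)\quad(x\in J^S),\qquad s_n=s_n^J.
\]

\subsection{Contiguity}

For $S\subseteq T$, we write $T\ct S$ if $\mu_n^S(X_n)\to0$ implies
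$\mu_n^T(x_S\in X_n)\to0$ for all sequences of Borel sets $X_n\subseteq J^S$.
This is Le Cam's notion of contiguity. Equivalently, for every $\eps>0$ there is
a $\delta>0$ such that for all large $n$, $\mu_n^S(X)<\delta$ implies
$\mu_n^T(x_S\in X)<\eps$. The relation is transitive, and $T\ct\emptyset$
always holds.

Functions $f_n\ge0$ are {\it tight} for $\mu_n^S$ if
$\lim_{L\to\infty}\limsup_n\mu_n^S(f_n>L)=0$. This holds when their integrals
are bounded. If $T\ct S$, then tightness and convergence to $0$ in measure both
pass from $\mu_n^S$ to $\mu_n^T$.

We will establish contiguity one node at a time. Let $A\subseteq V$, $w\notin A$
and $X_n\subseteq J^{A+w}$. For $x\in J^A$ and $y\in V\setminus A$, put
\begin{equation}\label{EQ:LAMBDA}
\lambda_y=\Big(\prod_{u\in A\cap N(y)}W_n(x_u,\cdot)\Big)\cdot\pi .
\end{equation}
Let $\lambda_w'$ be the restriction of $\lambda_w$ to the section
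$X_n(x)=\{z:(x,z)\in X_n\}$, and define
\begin{equation}\label{EQ:Z}
Z_n(x)=\int W_n^{G\setminus A}\,d\lambda_w'\prod_{y\notin A+w}d\lambda_y .
\end{equation}
Degrees in $G\setminus A$ will be denoted by $d(y)$.

\begin{lemma}\label{LEM:STEP}
Suppose that $V\ct A$ and the masses of $\mu_n^A$ are bounded. If $Z_n\to0$ in
$\mu_n^A$-measure whenever $\mu_n^{A+w}(X_n)\to0$, then $V\ct A+w$.
\end{lemma}

\begin{proof}
For every $\eps>0$,
\[
\mu_n^V(x_{A+w}\in X_n)=\int Z_n\,d\mu_n^A\le\eps\,\mu_n^A(J^A)+\mu_n^V\big(Z_n(x_A)>\eps\big),
\]
and the last term tends to $0$ since $V\ct A$.
\end{proof}

\subsection{Construction of the limit measures}

\begin{prop}\label{PROP:LIMIT}
Suppose that the masses of all $\mu_n^T$ are bounded. Suppose also that for all
$v\in T\subseteq V$, with $S=N(v)\cap T$,

{\rm(A)} $\mu_n^S(|s_n^B-s_m^B|>\eps)\to0$ as $n,m\to\infty$, for all $B\in\BB$
and $\eps>0$;

{\rm(B)} $T\ct S$.

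\noindent Then each $\mu_n^T$ converges on boxes to a finite measure $\mu_T$,
and these measures form a normalized, decreasing and Markovian family. Moreover,
$T\ct R$ for all $R\subseteq T$.
\end{prop}

\begin{proof}
Let $v,T,S$ be as stated, and let $R=T-v$. The integral $\int s_n\,d\mu_n^S$ is
the mass of $\mu_n^{S+v}$. So by (B), $s_n$ is tight for $\mu_n^T$. Since
$s_n\cdot\mu_n^R$ is the marginal of $\mu_n^T$, this says that
\begin{equation}\label{EQ:UI}
\lim_{L\to\infty}\limsup_n\int_{s_n>L}s_n\,d\mu_n^R=0 .
\end{equation}
Hence $T\ct T-v$, and the last assertion follows by transitivity.

We prove convergence and \eqref{EQ:LOCAL} by induction on $|T|$. So $\mu_R$ and
$\mu_S$ exist, and the marginal of $\mu_R$ on $J^S$ is absolutely continuous
with respect to $\mu_S$. Fix $B\in\BB$. By a stepfunction we mean a finite
linear combination of indicators of boxes.

Fix $m$ for a moment. As $L^1(\pi)$ is separable, $J$ has a countable Borel
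partition on whose classes $W_m(x,\cdot)$ varies arbitrarily little in $L^1$.
Then $s_m^B$ varies arbitrarily little on each product of classes. Finitely many
of these boxes carry all but an arbitrarily small part of $\mu_S$, and hence of
$\mu_n^S$ for large $n$. Together with (A), this gives stepfunctions $g_j\ge0$
on $J^S$, depending only on $S$ and $B$, with
\[
\limsup_n\mu_n^S\big(|s_n^B-g_j|>2^{-j}\big)\le2^{-j}.
\]
Convergence on boxes implies $\mu_S(|g_j-g_{j+1}|>2^{1-j})\le2^{1-j}$. So $g_j$
converges to a function $g^B$ almost everywhere for $\mu_S$, and therefore for
$\mu_R$.

Let $C\subseteq J^R$ be a box and $L>0$. Since $R\ct S$, we have
\[
\lim_n\int_C\min(s_n^B,L)\,d\mu_n^R
=\lim_j\lim_n\int_C\min(g_j,L)\,d\mu_n^R=\int_C\min(g^B,L)\,d\mu_R .
\]
Letting $L\to\infty$ and using \eqref{EQ:UI}, we get
\begin{equation}\label{EQ:BOX}
\mu_n^T(C\times B)=\int_Cs_n^B\,d\mu_n^R\longrightarrow\int_Cg^B\,d\mu_R .
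\end{equation}
By Lemma \ref{LEM:BOX}, these limits are the values of a finite measure $\mu_T$.

The case $T=S+v$ of \eqref{EQ:BOX} shows that $\mu_{S+v}$ has a disintegration
$\kappa_{v,S}=(\kappa_x)$ with respect to $\mu_S$, and that
$\kappa_x(B)=g^B(x)$ almost everywhere for $\mu_S$. This equality then holds
almost everywhere for $\mu_R$ too, and \eqref{EQ:BOX} gives \eqref{EQ:LOCAL}.
The family is clearly normalized, so Lemma \ref{LEM:LOCAL} completes the proof.
\end{proof}

\subsection{Complete and complete bipartite graphs}

In this subsection $K$ is either $K_{a,b}$ with $a,b\ge2$, or $K_r$ with
$r\ge3$. In the second case, $\eta$ and all graphons are assumed to be positive.

A {\it decoration} $c$ of $K$ assigns a graphon $U_e$ to each edge and a Borel
weight $\phi_i:J\to[0,1]$ to each node. Put
\[
t(c)=\int\prod_i\phi_i(x_i)\prod_{ij\in E(K)}U_{ij}(x_i,x_j)\,d\pi^{V(K)}(x).
\]
Two nodes are {\it twins} if they lie in the same class of $K_{a,b}$; in $K_r$,
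any two nodes are twins. For twins $i,j$ we can write
\begin{equation}\label{EQ:FORM}
t(c)=\int\omega\,\langle f_i,Uf_j\rangle\,d\pi^{V(K)-i-j},\qquad
f_i=\phi_i\prod_{l\in N(i)-j}U_{il}(\cdot,x_l),
\end{equation}
with $f_j$ defined symmetrically. Here $\omega\ge0$ collects the factors
involving neither $i$ nor $j$. We take $U=U_{ij}$ for $K_r$ and $U=1$ for
$K_{a,b}$, so $U$ is positive in both cases. Let $c^{i\to j}$ arise by {\it
copying $i$ to $j$}: we replace $\phi_j$ by $\phi_i$, and $U_{jl}$ by $U_{il}$
for $l\ne i,j$. By Cauchy--Schwarz,
\begin{equation}\label{EQ:CS}
t(c)^2\le t(c^{i\to j})\,t(c^{j\to i}).
\end{equation}

Given an edge $12$, we use the following sequence of steps. In the first stage
we copy $2$ to each of its twins outside $\{1,2\}$. In the second stage we copy
$1$ to each of its twins outside $\{1,2\}$. Both stages are nonempty. The first
spreads $U_{12}$ to all edges at $1$, and the second spreads it to all edges.

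This is the reflection method of Conlon and Lee \cite{CL}, with positivity
allowing us to reflect across an edge. For $K_{a,b}$, the first inequality in
the next lemma is due to Hatami \cite{Hat}. For $K_r$ and the trivial partition,
the second is due to Sidorenko \cite{Sid}.

\begin{lemma}\label{LEM:HOLDER}
For every decoration, $t(c)\le\prod_e t(K,U_e)^{1/|E(K)|}$. For every graphon
$U$ and partition $\QQ$, we have $t(K,\Ebb_\QQ U\Ebb_\QQ)\le t(K,U)$.
\end{lemma}

\begin{proof}
We may assume that all weights are $1$. Adding a small constant and scaling, we
may assume that $t(K,U_e)=1$ for all $e$. Among the finitely many decorations
using these graphons, choose one maximizing $t$. By \eqref{EQ:CS}, copying
preserves maximality. The sequence above ends with a single graphon on all
edges, so the maximum is $1$.

For the second inequality, define a probability measure on $J^{E(K)}$ by
choosing a class of $\QQ$ according to $\pi$, and then independent points
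$x^e$ from that class. On this space let $U_e(x,y)=U(x^e,y^e)$. Then
$t(K,U_e)=t(K,U)$, while the decoration $(U_e)$ has value $t(K,\Ebb_\QQ
U\Ebb_\QQ)$. Apply the first inequality.
\end{proof}

If $U_n\cdot\pi^2\to\eta$ on boxes, then $\Ebb_\QQ U_n\Ebb_\QQ\to W_\QQ$
uniformly for each $\QQ$. So the lemma gives
\begin{equation}\label{EQ:LSC}
\liminf_n t(K,U_n)\ge\tp(K,\eta).
\end{equation}

\begin{definition}
The sequence $(W_n)$ is {\it $K$-convergent} if $t(K,W_n)\to\tp(K,\eta)<\infty$.
\end{definition}

If $\tp(K,\eta)<\infty$, then by \eqref{EQ:LSC}, $(W_{\PP_n})$ is $K$-convergent
for every exhausting sequence. Interleaving two $K$-convergent sequences gives
another one.

\begin{lemma}\label{LEM:STABLE}
Let $(W_n)$ be $K$-convergent, and consider decorations by graphons from
$\{1,W_1,W_2,\dots\}$. Their values are bounded by a constant $C$. Replacing
$W_n$ by $W_m$ on one edge changes the value by at most $\delta_{n,m}$, where
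$\delta_{n,m}$ does not depend on the decoration and tends to $0$ as
$n,m\to\infty$.
\end{lemma}

\begin{proof}
Boundedness follows from Lemma \ref{LEM:HOLDER}. Let $\tau=\tp(K,\eta)$. Call a
decoration {\it plain} if all weights are $1$ and every edge carries $W_n$ or
$W_m$. Each of the $2^{|E(K)|}$ plain decorations has value at most $\tau+o(1)$.
Their average is $t(K,(W_n+W_m)/2)$, which is at least $\tau-o(1)$ by
\eqref{EQ:LSC}. So each of them has value $\tau+o(1)$.

Let $12$ be the edge to be changed, and let $\Delta=W_n-W_m$. Write $I(c)$ for
the integral with $\Delta$ on the edge $12$ and with $c$ elsewhere. Consider a
step $i\to j$ of our sequence, so that $i\in\{1,2\}$ and $j\notin\{1,2\}$. In
\eqref{EQ:FORM} the factor $\Delta$ belongs to $f_i$. So we still have
$\omega\ge0$ and $U$ positive, and
\[
I(c)^2\le\int\omega\langle f_j,Uf_j\rangle\int\omega\langle f_i,Uf_i\rangle
\le C\int\omega\langle f_i,Uf_i\rangle .
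\]
As $\langle f_i,Uf_i\rangle\ge0$, we may replace the weights of all nodes other
than $i,j$ by $1$. The resulting integral has $\Delta$ on the edge $12$ and on
one edge at $j$. Expanding the latter as $W_n-W_m$, we get
\[
I(c)^2\le C\big(|I(c')|+|I(c'')|\big)
\]
for two decorations $c',c''$. Continue with each of them.

After the first stage, node $1$ has weight $1$, and every edge at $1$ other than
$12$ carries $W_n$ or $W_m$. After the second stage, all weights are $1$, and
every edge other than $12$ carries $W_n$ or $W_m$. At that point $I$ is the
difference of two plain values, so it is $o(1)$. The number of steps depends on
$K$ only, which proves the lemma.
\end{proof}

Putting $1$ on the missing edges, we can apply the lemma to any subgraph $F$ of
$K$. We will use the following consequence.
\begin{quote}
$(*)$ Take decorations of $F$ that have the same weights and use only $W_n$ and
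$W_m$. Every fixed linear combination of their values with coefficient sum $0$
tends to $0$ as $n,m\to\infty$.
\end{quote}

\section{Triangle-free graphs}\label{SEC:TF}

\begin{prop}\label{PROP:TF}
Let $G$ be triangle-free. Suppose that for every edge $uv$, the sequence $(W_n)$
is $K_{a,b}$-convergent for some $a\ge\max(\deg u,2)$ and $b\ge\max(\deg v,2)$.
Then the hypotheses of Proposition \ref{PROP:LIMIT} hold.
\end{prop}

\begin{proof}
The assumption passes to induced subgraphs, so it suffices to treat $T=V$. The
masses are bounded by \eqref{EQ:BIP} and Lemma \ref{LEM:STABLE}. Fix $v$, and
let $S=N(v)$; we may assume $S\ne\emptyset$. This set is independent, so
$\mu_n^A=\pi^A$ for $A\subseteq S$.

By $(*)$ applied to $K_{2,\deg v}$, we have $\int(s_n^B-s_m^B)^2\,d\pi^S\to0$.
This proves (A).

Let $w\in S$ and $p=\max(\deg w,2)$. By $(*)$ applied to $K_{p,\deg v}$,
\[
\int|s_n-s_m|^p\,d\pi^S\le\int(s_n-s_m)^2(s_n+s_m)^{p-2}\,d\pi^S\longrightarrow0 .
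\]
So $s_n$ converges in $L^p(\pi^S)$. In particular,
\begin{equation}\label{EQ:SUI}
\text{the functions $s_n^{\deg w}$ are uniformly integrable with respect to $\pi^S$.}
\end{equation}

To prove (B), we show that $V\ct A$ for all $A\subseteq S$, by induction on
$|A|$. Suppose that $V\ct A$, let $w\in S\setminus A$, and let
$\pi^{A+w}(X_n)\to0$. Apply \eqref{EQ:BIP} to the integral \eqref{EQ:Z}. In all
factors except $b_{vw}$, replace $\lambda_w'$ by the larger measure $\lambda_w$.

We claim that each of these other factors has bounded integral over $x\in J^A$.
Let $yz$ be an edge of $G\setminus A$. The sets $A\cap N(y)$ and $A\cap N(z)$
are disjoint, since there are no triangles. Hence $\int b_{yz}\,d\pi^A$ is the
density in $W_n$ of a bipartite graph. One of its classes consists of $d(z)$
copies of $y$ and of $A\cap N(z)$. The other consists of $d(y)$ copies of $z$
and of $A\cap N(y)$. These classes have $\deg z$ and $\deg y$ elements, so the
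density is bounded by Lemma \ref{LEM:STABLE}. If $d(y)=0$, then
$\int\lambda_y(J)\,d\pi^A=t(K_{1,\deg y},W_n)$ is bounded as well.

In $b_{vw}$ there are $\deg w$ copies of $v$. Each is joined to all of $A$ and
to the $|S|-|A|$ copies of $w$. Integrating out the copies of $v$, and keeping
the restriction to $X_n(x)$ on one copy of $w$ only, we get
\[
\int b_{vw}\,d\pi^A\le\int_{x_{A+w}\in X_n}s_n(x)^{\deg w}\,d\pi^S(x).
\]
This tends to $0$ by \eqref{EQ:SUI}. So $Z_n$ is at most a product of tight
functions and a function tending to $0$ in measure. Lemma \ref{LEM:STEP} gives
$V\ct A+w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:TF}]
Taking products over the components preserves \eqref{EQ:LOCAL} and convergence
on boxes. So we may assume that $G$ is connected. Let $W_n=W_{\PP_n}$ for an
exhausting sequence.

If $G$ is a star, then it is well-measured by \cite[Corollary 1.3]{KLS}. For a
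box with side $B_0$ at the center and sides $B_i$ at the leaves,
\[
\int_{B_0}\prod_i(W_n\one_{B_i})\,d\pi\longrightarrow
\int_{B_0}\prod_i(\Ab\one_{B_i})\,d\pi,
\]
because the factors lie in $[0,1]$ and converge in $L^2$. The limit is the
$\eta^G$-measure of the box.

Otherwise Proposition \ref{PROP:TF} applies. For an edge whose ends both have
degree at least $2$, its assumption follows from \eqref{EQ:LOOSE}. If $u$ is a
leaf adjacent to $v$, then $v$ has a neighbor $u'$ that is not a leaf, and we
use the pair $(a,b)$ of the edge $u'v$. Proposition \ref{PROP:LIMIT} now gives
the family. Interleaving shows that it does not depend on the exhausting
sequence. In both cases the bound follows from \eqref{EQ:BIP} by passing to the
limit.
\end{proof}

Theorem \ref{THM:COUNT}(a) follows by interleaving the given sequence with
$(W_{\PP_n})$ and applying Propositions \ref{PROP:TF} and \ref{PROP:LIMIT} with
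$a=b=k$.

\begin{remark}
Let $H_n$ be finite graphs of arbitrary positive edge densities, and put
$t^*(G,H)=t(G,H)/t(K_2,H)^{|E(G)|}$. If $t^*(K_{k,k},H_n)\to1$ for some $k\ge2$,
then $t^*(G,H_n)\to1$ for every triangle-free $G$ with degrees at most $k$.
Indeed, let $W_n$ be the graphon of $H_n$ scaled to integral $1$. By Lemma
\ref{LEM:HOLDER}, the fourth powers of its eigenvalues sum to at most $1+o(1)$.
As $\langle1,W_n1\rangle=1$, this forces $W_n$ to tend to the constant graphon
$1$ in operator norm. Now apply Theorem \ref{THM:COUNT}(a) with $\eta=\pi^2$.
\end{remark}

\section{Positive Markov spaces}\label{SEC:POS}

In this section $k\ge2$, the space $\eta$ and the graphons $W_n$ are positive,
and $(W_n)$ is $K_{k+1}$-convergent. So Lemma \ref{LEM:STABLE} and $(*)$ apply
to all graphs with at most $k+1$ nodes. Neighborhoods may now contain edges, so
we first need contiguity in small graphs.

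\begin{lemma}\label{LEM:SMALL}
Let $F$ be a graph and $D\subseteq V(F)$. Then $V(F)\ct D$ holds in $F$ in each
of the following cases:

{\rm(a)} $F$ has at most $k$ nodes;

{\rm(b)} $F$ has $k+1$ nodes, and two nodes outside $D$ have degree $k$.
\end{lemma}

\begin{proof}
(a) By transitivity we may assume that $D=V(F)-y$. Let $s_n$ correspond to the
set $N(y)$. Then
\[
\mu_n^{V(F)}(x_D\in X)=\int_Xs_n\,d\mu_n^D
\le\mu_n^D(X)^{1/2}\Big(\int s_n^2\,d\mu_n^D\Big)^{1/2}.
\]
The last integral is the density of a graph with at most $k+1$ nodes, so it is
bounded.

(b) Let $R$ be the set of the other $k-1$ nodes, and let $f_n=\prod_{u\in
R}W_n(x_u,\cdot)$. Since $W_n$ is positive,
\begin{align*}
\mu_n^{V(F)}(x_R\in X)&=\int_X\langle f_n,W_nf_n\rangle\,d\mu_n^R\\
&\le2\int\langle f_n-f_m,W_n(f_n-f_m)\rangle\,d\mu_n^R
+2\|W_m\|_\infty^{2k-2}\,t(K_2,W_n)\,\mu_n^R(X).
\end{align*}
The first term tends to $0$ as $n,m\to\infty$, by $(*)$. For fixed $m$, the
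second is $O(\mu_n^R(X))$. Hence $V(F)\ct R$, and $R\ct D$ by (a).
\end{proof}

\begin{prop}\label{PROP:POS}
If $G$ has degrees at most $k$ and contains no $K_{k+1}$, then the hypotheses of
Proposition \ref{PROP:LIMIT} hold.
\end{prop}

\begin{proof}
Again it suffices to treat $T=V$. The masses are bounded by \eqref{EQ:CLIQUE}.
Fix $v$, and let $S=N(v)$. If $|S|=k$, then $S$ contains two nonadjacent nodes,
and each of them has at most $k-2$ neighbors in $S$.

\medskip
{\it Proof of {\rm(A)}.} If $|S|<k$, then $\int(s_n^B-s_m^B)^2\,d\mu_n^S\to0$ by
$(*)$. If $|S|=k$, this integral involves $k+2$ nodes, and we have to eliminate
one. Changing $W_n$ to $W_m$ one edge at a time, we write $s_n^B-s_m^B$ as a sum
of $k$ functions of the form
\[
\psi(x)=\int_B(W_n-W_m)(x_u,y)\prod_{i\in S-u}U_i(x_i,y)\,d\pi(y),
\qquad U_i\in\{W_n,W_m\}.
\]
Choose $z\in S-u$ with at most $k-2$ neighbors in $S$. Put $U=U_z$ and
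\[
f=\one_B\,(W_n-W_m)(x_u,\cdot)\prod_{i\in S-u-z}U_i(x_i,\cdot),\qquad
\ell=\prod_{i\in S\cap N(z)}W_n(x_i,\cdot).
\]
Then $\psi(x)=(Uf)(x_z)$. Regarding $\ell$ as a multiplication operator, let
$M=U^{1/2}\ell U^{1/2}$. This operator is positive semidefinite, so
\[
\|M\|^3\le{\rm tr}\,M^3=\int U^{K_3}\,d(\ell\cdot\pi)^3=:\Theta .
\]
It follows that
\[
\int\psi^2\ell\,d\pi(x_z)=\langle U^{1/2}f,MU^{1/2}f\rangle\le\Theta^{1/3}\langle f,Uf\rangle .
\]
Therefore, for every $L>0$,
\[
\mu_n^S(|\psi|>\eps)\le\mu_n^S(\Theta>L)+\eps^{-2}L^{1/3}\int\langle f,Uf\rangle\,d\mu_n^{S-z}.
\]
The last integral involves $k+1$ nodes, and tends to $0$ by $(*)$. The integral
of $\Theta$ with respect to $\mu_n^{S\cap N(z)}$ involves at most $k+1$ nodes,
so it is bounded uniformly in $n$ and $m$. By Lemma \ref{LEM:SMALL}(a), the term
$\mu_n^S(\Theta>L)$ is then arbitrarily small for large $L$ and $n$. This proves
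(A).

\medskip
{\it Proof of {\rm(B)}.} Order $S$ so that every node has at most $k-2$ earlier
neighbors. This restricts only the choice of the last node, and only when
$|S|=k$. We show by induction that $V\ct A$ for every initial segment $A$.

Suppose that $V\ct A$, let $w$ be the next node, and let
$\mu_n^{A+w}(X_n)\to0$. By \eqref{EQ:CLIQUE},
\[
Z_n\le h_{d(w)+1}(\lambda_w')^{1/(d(w)+1)}
\prod_{y\notin A+w}h_{d(y)+1}(\lambda_y)^{1/(d(y)+1)} .
\]
By \eqref{EQ:LAMBDA}, $h_{d(y)+1}(\lambda_y)$ depends only on $x_{A\cap N(y)}$.
Its integral with respect to $\mu_n^{A\cap N(y)}$ is the density of a graph with
$\deg y+1$ nodes, and so it is bounded. By Lemma \ref{LEM:SMALL}(a), this
function is tight for $\mu_n^A$. It remains to show that
$h_{d(w)+1}(\lambda'_w)\to0$ in $\mu_n^A$-measure.

Let $D=(A\cap N(w))+w$, so that $|D|\le k-1$. Form a graph $F$ by joining a
clique on $d(w)$ new nodes completely to $G[D]$. It has $\deg w+1$ nodes. If
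this number is $k+1$, then $d(w)\ge2$. So in all cases $V(F)\ct D$, by Lemma
\ref{LEM:SMALL}. The marginal of $\mu_n^{V(F)}$ on $J^D$ is $q_n\cdot\mu_n^D$,
where
\[
q_n(x_D)=h_{d(w)}\big(W_n(x_w,\cdot)\cdot\lambda_w\big).
\]
Choose $L_n\to\infty$ with $L_n\mu_n^{A+w}(X_n)\to0$. Then
\[
h_{d(w)+1}(\lambda_w')\le\int_{X_n(x)}q_n\,d\lambda_w(x_w)
\le L_n\lambda_w(X_n(x))+\int_{q_n>L_n}q_n\,d\lambda_w(x_w).
\]
The first term has $\mu_n^A$-integral $L_n\mu_n^{A+w}(X_n)\to0$. The second has
$\mu_n^{A\cap N(w)}$-integral $\mu_n^{V(F)}(q_n>L_n)$. This tends to $0$, since
$\int q_n\,d\mu_n^D$ is bounded and $V(F)\ct D$. As $A\ct A\cap N(w)$, both
terms tend to $0$ in $\mu_n^A$-measure. Lemma \ref{LEM:STEP} gives $V\ct A+w$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{THM:POS} and \ref{THM:COUNT}(b)]
A copy of $K_{k+1}$ in $G$ is necessarily a component. If there is none, apply
Propositions \ref{PROP:POS} and \ref{PROP:LIMIT}. For $K_{k+1}$ itself, $(*)$
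with indicator weights gives convergence on boxes, and Lemma \ref{LEM:BOX} gives
the limit measure. For general $G$, take products over the components.
Interleaving shows that all positive $K_{k+1}$-convergent sequences, including
the sequences $(W_{\PP_n})$, lead to the same limit. The bound follows from
\eqref{EQ:CLIQUE}.
\end{proof}

\begin{corollary}\label{COR:DOM}
Let $\eta$ and $G$ be as in Theorem \ref{THM:POS}, with no component $K_{k+1}$.
Let $\zeta$ be any Markov space with marginal $\pi$ such that $\zeta\le C\eta$
for a constant $C$. Then $G$ is well-measured in $\zeta$ by a finite, partition
approximable measure.
\end{corollary}

\begin{proof}
Let $g$ be a bounded symmetric version of $d\zeta/d\eta$. The measures
$g^{G[T]}\cdot\eta^{G[T]}$ are normalized for $\zeta$ and satisfy
\eqref{EQ:LOCAL}. Take an exhausting sequence, and let $g_n$ be the conditional
expectation of $g$ on $\PP_n\times\PP_n$ with respect to $\eta$. Then $g_n\to g$
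almost everywhere for $\eta$, and
$\zeta_{\PP_n}^G=g_n^G\cdot\eta_{\PP_n}^G$. For $m\le n$ we have
\[
\int|g_n-g_m|\,W_{\PP_n}\,d\pi^2=\int|g_n-g_m|\,d\eta .
\]
Since $V\ct\{u,v\}$ for every edge $uv$, it follows that
$\int|g_n^G-g_m^G|\,d\eta_{\PP_n}^G\to0$ as $n\ge m\to\infty$. For fixed $m$,
the function $g_m^G$ is a stepfunction. Also $g_m^G\to g^G$ in $L^1(\eta^G)$, by
the decreasing property. Hence $\zeta^G_{\PP_n}\to g^G\cdot\eta^G$ on boxes.
\end{proof}

\section{Examples}\label{SEC:EX}

The four examples below prove the four parts of Theorem \ref{THM:SHARP}, in
order. Recall from \cite[Section 5.3]{KLS} that if $\eta=W\cdot\pi^2$ with $W$
possibly unbounded, then $\eta$ is $k$-loose for all $k$, and
$\eta^G=W^G\cdot\pi^V$.

\begin{example}[Triangles]\label{EX:CUBE}
Let $J=\{-1,1\}^{\mathbb N}$. Let $\eta$ be the product of the measures
$(1+\rho_ix_iy_i)/4$ on $\{-1,1\}^2$, where $|\rho_i|<1$ and
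$\sum\rho_i^4<\infty$. Let $\PP_n$ be the partition by the first $n$
coordinates. If $G$ has $\triangle$ triangles, then
\[
t(G,W_{\PP_n})=\prod_{i\le n}\sum_H\rho_i^{|H|}
=\prod_{i\le n}\big(1+\triangle\rho_i^3+O_G(\rho_i^4)\big),
\]
where $H$ runs over the edge sets in which all degrees are even. All factors are
positive, so
\[
\log t(G,W_{\PP_n})=\triangle\sum_{i\le n}\rho_i^3+O_G(1).
\]
By \eqref{EQ:LSC} and \eqref{EQ:LOOSE}, the space is $(a,b)$-loose for all
$a,b$. Now take $|\rho_i|=(i+1)^{-1/3}$, with signs chosen so that the partial
sums of $\rho_i^3$ are unbounded in both directions. This proves (a).

If all these signs are positive, then the space is positive and
$\tp(K_3,\eta)=\infty$. So the hypothesis on complete graphs in Theorem
\ref{THM:POS} cannot be replaced by looseness either. On the other hand,
$\rho_i=(i+1)^{-1/2}$ gives a positive space with $\tp(K_r,\eta)<\infty$ for all
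$r$. It is singular with respect to $\pi^2$ by Kakutani's theorem \cite{Kak},
since $\sum\rho_i^2=\infty$, and Theorem \ref{THM:POS} applies to every graph.
\end{example}

\begin{example}[Regular graphs]
Partition $[0,1]$ into intervals $I_i$ of length $a_i=2^{-i}$. Let
$p=\frac12a_i^{1-2/k}$ on $I_i$. Let $U=\frac12a_i^{-2/k}$ on each $I_i^2$, and
$U=0$ elsewhere. The function
\[
W(x,y)=U(x,y)+\frac{(1-p(x))(1-p(y))}{\int(1-p)}
\]
defines a positive Markov space, and $U\le W\le U+2$. For a connected graph $F$,
\[
t(F,U)=2^{-|E(F)|}\sum_ia_i^{|V(F)|-2|E(F)|/k},
\]
which is finite exactly when $F$ has average degree less than $k$. So every
$k$-regular graph has infinite density in $W$. All subgraphs of $K_{k,k-1}$ and
of $K_k$ have average degree less than $k$, so these two graphs have finite
density.
\end{example}

\begin{example}[The $5$-cycle]
Split each of the intervals $I_i$ into halves $I_i^+$ and $I_i^-$. Let $W=2/a_i$
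on $I_i^+\times I_i^-$ and on $I_i^-\times I_i^+$, and let $W=0$ elsewhere. Then
$\eta^{C_5}=0$. We define two exhausting sequences. At step $n$, both divide
each $I_i^\pm$ with $i\le n$ into $2^n$ equal intervals.

In the first sequence, the remaining classes are $\bigcup_{i>n}I_i^+$ and
$\bigcup_{i>n}I_i^-$. The stepfunction is bipartite, so the density of $C_5$ is
$0$. In the second, the remaining classes are $I_{n+1},\dots,I_{2n}$ and
$\bigcup_{i>2n}I_i$. Each of them contributes $1$, so the density of $C_5$ is
$n+1$.
\end{example}

\begin{example}[The $4$-cycle]
We start from a finite structure that is degenerate in the same way as the
orthogonality space in \cite[Example 3.1]{KLS}, and multiply diluted copies of
it.

Let $Y$ be the set of $3\times2$ matrices over $\Fbb_q$. Let $X$ be the set of
pairs $x=(u,w)$ of row vectors, with $0\ne u\in\Fbb_q^3$ and $w\in\Fbb_q^2$.
Both sets carry the uniform measure. Put $U(x,y)=q^2$ if $uy=w$, and $U(x,y)=0$
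otherwise. The average of $U$ in either variable is $1$, so it defines random
steps in both directions. We need two facts.

First, if $x_1,\dots,x_j$ have linearly independent first components, then the
average of $\prod_lU(x_l,y)$ over $y$ is $1$. So for $j\le3$, the endpoints of
$j$ steps from a random $y$ are within total variation distance $O(1/q)$ of
independent uniform points.

Second, for any $y_1,y_2$ at least $q-1$ vectors $u\ne0$ satisfy $uy_1=uy_2$. So
the average of $U(x,y_1)U(x,y_2)$ over $x$ is at least
$q^2(q-1)/(q^3-1)\ge1-1/q$. Thus the endpoints of two steps from a random $x$
are within distance $1/q$ of independent uniform points.

Add a new point to $X$ with probability $1-\alpha$, and a new point to $Y$ with
probability $1-\beta$. Call the old points {\it active}, and put $U=1$ unless
both points are active. Along a step, the two ends are active independently. We
condition on which points are active and use the two facts. The endpoints of $k$
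steps from a random point are then within distance
\[
O_k(\beta\alpha^4+1/q)\qquad\text{or}\qquad O_k(\alpha\beta^3+1/q)
\]
of independent points, according as we start on the side of $Y$ or of $X$.

Take the product of these structures over $i\ge1$, with
\[
q_i=2^i,\qquad\alpha_i=(i+1)^{-1/5},\qquad\beta_i=(i+1)^{-3/10}.
\]
We get a probability measure on $X_\infty\times Y_\infty$. Its symmetrization is
a Markov space $\eta$ on the disjoint union of $X_\infty$ and $Y_\infty$. Since
$\beta_i\alpha_i^4=\alpha_i\beta_i^3=(i+1)^{-11/10}$, the distances above are
summable. By Kakutani's theorem, $\eta$ is $k$-loose for every $k$.

Suppose that the cycle $x_1y_1x_2y_2$ is well-measured. Define a probability
measure $\theta$ as follows. Choose $y_1\in Y_\infty$ at random, take two
independent steps to $x_1$ and $x_2$, and let $y_2$ be a conditionally
independent copy of $y_1$ given $(x_1,x_2)$. By the Markov property, the measure
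of the path $x_1y_jx_2$ is the law of two independent steps from a $\pi$-random
point, and the measure of a nonadjacent pair is $\pi^2$. Let $\sigma$ be the
density of the endpoints of this path with respect to $\pi^2$. The Markov
property over $\{x_1,x_2\}$ shows that $\eta^{C_4}$, restricted to
$x_1,x_2\in X_\infty$, equals $\frac12\sigma(x_1,x_2)\cdot\theta$. As $\sigma>0$
almost everywhere for $\theta$, the decreasing property implies that the
$\theta$-law of $(y_1,y_2)$ is absolutely continuous with respect to $\pi^2$.

Let $E_i$ be the event that the $i$-th coordinates of $y_1$ and $y_2$ are active
and their difference has rank at most $1$. Under $\pi^2$ it has probability
$O(q_i^{-2})$, so almost surely only finitely many $E_i$ occur.

Under $\theta$ the events $E_i$ are independent. With probability at least
$\alpha_i^2/2$, the $i$-th coordinates of $x_1$ and $x_2$ are active and have
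linearly independent first components. Given such coordinates, those of $y_1$
and $y_2$ are active independently with probability $\beta_i$, by the first
fact. In that case their difference is annihilated by two independent row
vectors, so $E_i$ occurs. Hence $\theta(E_i)\ge\alpha_i^2\beta_i^2/2=1/(2i+2)$,
and almost surely infinitely many $E_i$ occur. This contradicts absolute
continuity.
\end{example}

\section{Open problems}

\begin{prob}
Under the hypotheses of Theorem \ref{THM:POS}, is the limit family decreasing
for $K_{k+1}$ itself? It is if $\tp(K_{k+2},\eta)<\infty$, by the same theorem.
\end{prob}

\begin{prob}
Suppose that $\eta$ is $(a,b)$-loose for all $a,b$, and that $\Ab$ belongs to
the $p$-th Schatten class for some $p<3$. This excludes the oscillating space of
Example \ref{EX:CUBE}. Do the measures $\eta_{\PP_n}^G$ converge for every graph
$G$, without a positivity assumption?
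\end{prob}

\section{Appendix: limits on boxes}

\begin{lemma}\label{LEM:BOX}
Let $T$ be finite, and let $\mu_n$ be finite measures on $J^T$ such that
$\mu_n(C)$ has a finite limit for every box $C$. Then these limits are the
values of a finite measure.
\end{lemma}

\begin{proof}
By Nikodym's convergence theorem, the one-dimensional marginals converge setwise
to finite measures $\lambda_v$. Give $J$ a compact metric topology that
generates $\BB$. Continuous functions on $J^T$ are uniform limits of
stepfunctions, so their integrals converge. By the Riesz representation theorem,
$\mu_n$ converges weakly to a finite measure $\mu$, whose marginals are the
$\lambda_v$.

Given a box $C=\prod_vB_v$ and $\eps>0$, choose continuous $f_v:J\to[0,1]$ with
$\int|f_v-\one_{B_v}|\,d\lambda_v<\eps$. Then $\prod_vf_v(x_v)$ is within
$|T|\eps$ of $\one_C$ in $L^1(\mu)$, and also in $L^1(\mu_n)$ for large $n$.
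Hence $\mu_n(C)\to\mu(C)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} B.~Bollob\'as and O.~Riordan: Metrics for sparse graphs, in: {\it
Surveys in Combinatorics 2009}, Cambridge Univ. Press (2009), 211--287.

\bibitem{BCCZ} C.~Borgs, J.T.~Chayes, H.~Cohn and Y.~Zhao: An $L^p$ theory of
sparse graph convergence I, {\it Trans. Amer. Math. Soc.} {\bf 372} (2019),
3019--3062.

\bibitem{CL} D.~Conlon and J.~Lee: Finite reflection groups and graph norms,
{\it Adv. Math.} {\bf 315} (2017), 130--165.

\bibitem{Hat} H.~Hatami: Graph norms and Sidorenko's conjecture, {\it Israel J.
Math.} {\bf 175} (2010), 125--150.

\bibitem{Kak} S.~Kakutani: On equivalence of infinite product measures, {\it
Ann. of Math.} {\bf 49} (1948), 214--224.

\bibitem{KLS0} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy: Random
homomorphisms into the orthogonality graph, arXiv:2105.03657.

\bibitem{KLS} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy: Subgraph
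densities in Markov spaces, {\it Adv. Math.} {\bf 437} (2024), 109414. Numbering
follows arXiv:2206.04493.

\bibitem{Lov} L.~Lov\'asz: {\it Large Networks and Graph Limits}, Amer. Math.
Soc. (2012).

\bibitem{SSSZ} A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao: A reverse Sidorenko
inequality, {\it Invent. Math.} {\bf 221} (2020), 665--711; arXiv:1809.09462.

\bibitem{SSTZ} A.~Sah, M.~Sawhney, J.~Tidor and Y.~Zhao: A counterexample to the
Bollob\'as--Riordan conjectures on sparse graph limits, arXiv:2003.05272.

\bibitem{Sid} A.~Sidorenko: Inequalities for doubly nonnegative functions, {\it
Electron. J. Combin.} {\bf 28} (2021).

\end{thebibliography}
\end{document}
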